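\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\ka}{\kappa}
\newcommand{\Cc}{\mathcal C}\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}\newcommand{\Rc}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

\begin{document}

\title[Convergence rate on a non-selfadjoint star graph]{Sharp convergence rate for the eigenvalue shifts of a non-selfadjoint quantum star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Robin condition at the center of a quantum star graph shifts the Kirchhoff eigenvalues, and Rivi\`ere and Royer proved that these shifts have a limit distribution. We determine the speed of this convergence. For almost every choice of the $N$ lengths, the Wasserstein distance between the distribution of the first $n$ shifts and its limit is $n^{-\frac{N}{2(N-1)}+o(1)}$. The same holds when the lengths are subject to rational relations, with $N$ replaced by their rank $r\geq2$. We also obtain a Weyl law with a power saving for the imaginary parts of the eigenvalues, and we describe the atoms and the support of the limit for all lengths of rank at least two.
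\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum star graphs}

Let $N\geq2$ and $\ell=(\ell_1,\dots,\ell_N)\in(0,\infty)^N$. Gluing the intervals $[0,\ell_j]$ at their right ends gives a star graph $\Gamma$ of total length $|\Gamma|=\sum_j\ell_j$. For $\alpha\in\C$, let $H_\alpha$ act as $-d^2/dx^2$ on the functions $u\in\bigoplus_jH^2(0,\ell_j)$ such that
\[
u_1(0)=\dots=u_N(0)=0,\qquad u_1(\ell_1)=\dots=u_N(\ell_N),\qquad \sum_{j=1}^Nu_j'(\ell_j)+\alpha u_1(\ell_1)=0 .
\]
Its eigenvalues $\lambda_k(\alpha)$, $k\geq1$, are listed with multiplicity by nondecreasing real part, and we set $\delta_k(\alpha)=\lambda_k(\alpha)-\lambda_k(0)$.

The main theorem of Rivi\`ere and Royer \cite[Th.~1.3]{RR} provides a probability measure $\mu_\ell$ on $[0,2/|\Gamma|]$ such that, for all $\alpha\in\C$ and all continuous $f$,
\begin{equation}\label{RR}
\frac1n\sum_{k=1}^nf(\delta_k(\alpha))\xrightarrow[n\to\infty]{}\int f(s\alpha)\,d\mu_\ell(s).
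\end{equation}
Let $N_\ell$ be the dimension of the $\Q$-span of the lengths. They also show that $\mu_\ell$ is atomic if $N_\ell=1$, and absolutely continuous with support $[0,2/|\Gamma|]$ if $N_\ell=N$. Their theorem gives no rate in \eqref{RR}. The purpose of this paper is to find the exact rate.

\subsection{Main results}

We measure the error in \eqref{RR} by the Wasserstein distance
\[
W_n(\alpha,\ell)=\sup_f\Big|\frac1n\sum_{k=1}^nf(\delta_k(\alpha))-\int f(s\alpha)\,d\mu_\ell(s)\Big|,
\]
where $f:\C\to\R$ ranges over the $1$-Lipschitz functions. To allow relations between the lengths, we fix a subspace $V\subset\R^N$ spanned by rational vectors, and we assume that $V_+=V\cap(0,\infty)^N$ is not empty. Almost everywhere statements refer to the Lebesgue measure of $V$. Every $\ell$ belongs to such a subspace of dimension $N_\ell$.

\begin{theorem}\label{main}
Assume that $r=\dim V\geq2$. For almost every $\ell\in V_+$ and every $\alpha\in\C\setminus\{0\}$,
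\[
\lim_{n\to\infty}\frac{\log W_n(\alpha,\ell)}{\log n}=-\frac r{2(r-1)} .
\]
\end{theorem}

Thus the error for typical lengths is $n^{-3/4+o(1)}$ with three edges and $n^{-2/3+o(1)}$ with four. The lower bound holds for all large $n$, and not only along a subsequence. The remaining case $r=1$ is elementary: by periodicity and \eqref{shift} below, $W_n=O(n^{-1}\log n)$.

The proof of the upper bound also allows us to count eigenvalues.

\begin{proposition}[Weyl law for the imaginary parts]\label{count}
Assume that $r=\dim V\geq2$ and let $s>0$. For almost every $\ell\in V_+$, every $\alpha\in\C\setminus\R$ and every $\e>0$,
\[
\#\Big\{k\leq n:\frac{\operatorname{Im}\lambda_k(\alpha)}{\operatorname{Im}\alpha}>s\Big\}=n\,\mu_\ell((s,\infty))+O\big(n^{\frac{r-2}{2(r-1)}+\e}\big).
\]
For $\alpha\in\R\setminus\{0\}$ the same holds for the number of $k\leq n$ with $\delta_k(\alpha)/\alpha>s$.
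\end{proposition}

An exceptional set of lengths cannot be avoided in Theorem \ref{main}.

\begin{proposition}\label{slow}
Assume that $r=\dim V\geq2$ and let $(\e_n)$ be a positive sequence tending to $0$. For all $\ell$ in a dense $G_\delta$ subset of $V_+$, we have $N_\ell=r$ and, for each $\alpha\neq0$, $W_n(\alpha,\ell)\geq\e_n$ for infinitely many $n$.
\end{proposition}

Finally, our description of $\mu_\ell$ covers the ranks $1<N_\ell<N$, for which \cite[Rem.~5.4]{RR} gives a conditional statement. For $J\subset\{1,\dots,N\}$, let $g_J$ be the largest $g>0$ such that $\ell_j\in g\Z$ for all $j\in J$, and let $g_J=0$ if there is no such $g$.

\begin{proposition}\label{structure}
Let $\ell$ be any vector of lengths with $N_\ell\geq2$.
\begin{enumerate}[\rm(i)]
\item The measure $\mu_\ell$ is absolutely continuous on $(0,\infty)$, and
\[
\mu_\ell(\{0\})=\frac1{|\Gamma|}\sum_{\#J\geq2}(-1)^{\#J}g_J .
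\]
This mass vanishes if and only if no two lengths are commensurable.
\item Its support is an interval $[0,s_\ell]$. We have $s_\ell=2/|\Gamma|$ if and only if $\sum_jp_j$ is even for every $p\in\Z^N$ with $p\cdot\ell=0$.
\end{enumerate}
\end{proposition}

\subsection{Related literature}

The use of a linear flow on a torus to study the spectrum of a graph is due to Barra and Gaspard \cite{BG}. For star graphs with independent lengths, the distribution of the derivative of the secular function, which governs $\mu_\ell$, was studied by Keating, Marklof and Winn \cite{KMW}. For real couplings on general graphs, the limiting mean of the shifts was computed by Band, Schanz and Sofer \cite{BSS} and by Bifulco and Kerner \cite{BK}. The paper \cite{BSS} also proves that a limit distribution exists and raises the question of its absolute continuity. Alon and Vinzant \cite{AV} showed that the related distributions of level spacings have finitely many atoms and no singular continuous part. We are not aware of an earlier rate for the distribution of the shifts. The rates in \cite[Prop.~1.6 and 1.7]{RR} concern individual shifts along subsequences.

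Put $d=r-1$. Quantitative equidistribution of Kronecker sequences in $\T^d$ takes place at the Wasserstein scale $n^{-1/d}$ (see \cite{BoGi}), which for $d\geq2$ is too coarse to give Theorem \ref{main}. The exponent of Theorem \ref{main} is instead the one found by Dolgopyat and Fayad \cite{DF}. They prove a limit law for the discrepancy of a toral translation with respect to a strictly convex analytic body, normalized by $n^{(d-1)/(2d)}$, when the translation, the starting point and the size of the body are random. As in their work, our lower bound uses the formula of Herz \cite{Herz} and groups the multiples of a primitive frequency. Three features differ here. The starting point is fixed, the sets depend on the direction of the flow and are not known to be convex, and both bounds must hold at all large times for a single direction. Our upper bound follows the classical metric scheme of a variance estimate and a dyadic maximal inequality, as in Schmidt \cite{Sch}. The new point there is an almost orthogonality estimate on small cubes of directions (Lemma \ref{square}).

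\subsection{Remaining questions}

We do not determine the factor $n^{o(1)}$ in Theorem \ref{main}, and the exceptional set is not explicit. In particular, we do not know whether it contains algebraic lengths. The remainder in Proposition \ref{count} is not claimed to be uniform in $s$. Lemmas \ref{lip} and \ref{morse} use the secular equation of the star, and other graphs would require substitutes for them.

\subsection{Organization of the paper}

Section \ref{flow} expresses $W_n$ through a discrepancy for a linear flow. This discrepancy is bounded from above in Section \ref{upper} and from below in Section \ref{lower}. The statements above are deduced in Section \ref{proofs}.

\subsection{Notation}

We write $e(u)=e^{2\pi iu}$, $\T^r=\R^r/\Z^r$ and $\widehat\chi(\xi)=\int\chi(u)e(-\xi\cdot u)\,du$. A dyadic number is a power $2^j$ with $j\geq0$. The notation $a\lesssim b$ means $a=O(b)$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Throughout,
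\[
d=r-1\geq1,\qquad \theta=\frac{d-1}{2d},\qquad \beta=\frac{d+1}2 .
\]

\section{Reduction to a linear flow on a torus}\label{flow}

In this section we write the counting function of the shifts as an integral along an orbit, and we check that the integrand is Lipschitz in a suitable sense.

\subsection{Known facts on the spectrum}

Set $t_k=\sqrt{\lambda_k(0)}/\pi$ and $\mathcal T=\bigcup_j\ell_j^{-1}\Z$. By \cite[\S2]{RR}, the $t_k$ outside $\mathcal T$ are simple and are the positive zeros of $\sum_j\cot(\pi\ell_jt)$. There is one in each component of $(0,\infty)\setminus\mathcal T$. A point $t>0$ lying in exactly $m\geq1$ of the progressions $\ell_j^{-1}\Z$ occurs $m-1$ times. In particular $|\Gamma|t_n=n+O(1)$. Define
\[
s_k=2\Big(\sum_j\frac{\ell_j}{\sin^2(\pi\ell_jt_k)}\Big)^{-1}\quad\text{if }t_k\notin\mathcal T,\qquad s_k=0\quad\text{otherwise}.
\]
By \cite[Prop.~4.4 and Lemma 5.1]{RR}, for fixed $\ell$ and $\alpha$,
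\begin{equation}\label{shift}
\delta_k(\alpha)=\alpha s_k+O(1/k).
\end{equation}
Hence $\mu_\ell$ is the limit distribution of $(s_k)$.

\subsection{Cells}

A basis of the lattice $V\cap\Z^N$ gives vectors $m_1,\dots,m_N\in\Z^r$, spanning $\R^r$, such that $V_+$ is parametrized by
\[
\ell_j=m_j\cdot\om,\qquad \om\in\Cc=\{\om\in\R^r:m_j\cdot\om>0\text{ for all }j\}.
\]
We call $\om$ \emph{irrational} if $\ka\cdot\om\neq0$ for all $\ka\in\Z^r\setminus\{0\}$. This is equivalent to $N_\ell=r$. Set
\[
\Psi(y)=-\sum_j\cot(\pi m_j\cdot y),\qquad \Phi(\om,y)=\frac{2\pi}{\om\cdot\nabla\Psi(y)}=2\Big(\sum_j\frac{\ell_j}{\sin^2(\pi m_j\cdot y)}\Big)^{-1}.
\]
Extended by $0$ where a sine vanishes, $\Phi$ is continuous, and $s_k=\Phi(\om,t_k\om)$.

A \emph{cell} is a nonempty set $P=\{y:n_j<m_j\cdot y<n_j+1\text{ for all }j\}$ with $n_j\in\Z$. Cells are bounded and convex. Let $\Pc$ be a finite set of representatives of the cells modulo $\Z^r$. The point $y+t\om$ lies in $P$ exactly when $t^-<t<t^+$, where
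\[
t^-=\max_j\frac{n_j-m_j\cdot y}{\ell_j},\qquad t^+=\min_j\frac{n_j+1-m_j\cdot y}{\ell_j}.
\]
If $t^-<t^+$, then $\Psi(y+t\om)$ increases from $-\infty$ to $+\infty$ on this interval, with positive derivative. Let $t_P(\om,y)$ be its zero and put
\[
F_P(\om,y)=\Phi(\om,y+t_P(\om,y)\om).
\]
If $t^-\geq t^+$, put $F_P(\om,y)=0$. The function $F_P$ is invariant under $y\mapsto y+u\om$.

\begin{lemma}\label{lip}
\begin{enumerate}[\rm(i)]
\item $F_P$ is locally Lipschitz on $\Cc\times\R^r$ and analytic where it is positive. For $\om$ in a compact subset of $\Cc$, we have $|\nabla_yF_P|\lesssim1$ and $|\nabla_\om F_P|\lesssim1+|y|$.
\item For each $\om\in\Cc$, the set $O_P=\{x\in\om^\perp:F_P(\om,x)>0\}$ is nonempty, open, bounded and convex. The function $F_P(\om,\cdot)$ maps it onto an interval $(0,s_P]$, and the image of the Lebesgue measure of $O_P$ is absolutely continuous.
\end{enumerate}
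\end{lemma}

\begin{proof}
\stepp On the open set $\{t^-<t^+\}$, the function $t_P$ is analytic and $O(1+|y|)$. Moreover $\nabla_yt_P=-\nabla\Psi/(\om\cdot\nabla\Psi)$, evaluated at $y+t_P\om$, and $\nabla_\om t_P=t_P\nabla_yt_P$. Since $\nabla\Psi=\pi\sum_jm_j\sin^{-2}(\pi m_j\cdot y)$, the vector $\nabla_yt_P$ is bounded. The inequalities $\Phi\leq2\sin^2(\pi m_j\cdot y)/\ell_j$ show that the first derivatives of $\Phi$ are bounded. This gives the gradient estimates. The same inequality, for an index $j$ realizing $t^-$, gives $F_P\lesssim(t^+-t^-)^2$. Thus $F_P$ is continuous everywhere, and (i) follows.

\stepp The set $O_P$ is the orthogonal projection of $P$ on $\om^\perp$. On this connected set $F_P$ is analytic and positive, and it tends to $0$ at the boundary. So it is not constant, its range is an interval $(0,s_P]$, and its critical set is Lebesgue negligible. This proves (ii).
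\end{proof}

\subsection{The discrepancy}

Fix an even Schwartz function $\chi$ such that $\widehat\chi\in C_c^\infty((-1,1),[0,1])$ and $\widehat\chi(0)=1$. For $s\geq0$ and $y\in\T^r$, set
\[
G_s(\om,y)=\sum_{P\in\Pc}\sum_{p\in\Z^r}\chi\Big(\frac{\om\cdot(y-p)}{|\om|^2}\Big)\one_{\{F_P(\om,y-p)>s\}}.
\]
A term vanishes unless $y-p$ is at bounded distance from $\R\om$, so the series converges rapidly. Note that $G_s=0$ for $s\geq2/|\Gamma|$. For $\ka\in\Z^r$, we also set
\[
Y_\ka(s)=\sum_{P\in\Pc}\int_{\om^\perp}\one_{\{F_P(\om,x)>s\}}\,e(-\ka\cdot x)\,dx .
\]

\begin{lemma}\label{G}
Let $\om,\om'$ lie in a fixed closed cube $Q_0\subset\Cc$.
\begin{enumerate}[\rm(i)]
\item $G_s$ is uniformly bounded, and
\[
\int_0^\infty|G_s(\om,y)-G_s(\om',y')|\,ds\lesssim|\om-\om'|+|y-y'| .
\]
\item The Fourier coefficients of $G_s(\om,\cdot)$ are $\widehat G_s(\om,\ka)=|\om|\,\widehat\chi(\ka\cdot\om)Y_\ka(s)$.
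\item Uniformly in $T\geq0$ and $s\geq0$,
\[
\#\{k:t_k\leq T,\ s_k>s\}=\int_0^TG_s(\om,t\om)\,dt+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\stepp For $a,b\geq0$ we have $\int_0^\infty|\one_{\{a>s\}}-\one_{\{b>s\}}|\,ds=|a-b|$. By Lemma \ref{lip} and the decay of $\chi$, the term of index $p$, viewed as a map from $(\om,y)$ to $L^1(ds)$, has local Lipschitz constant $O((1+|y-p|)^{-r-1})$. Summation gives (i). For (ii), unfold the sum over $p$ and write the variable of integration as $x+u\om$ with $x\in\om^\perp$.

\stepp The pairs $(P,p)$ with $F_P(\om,-p)>0$ correspond bijectively to the real zeros $t$ of $\Psi(t\om)$, through $t\om\in P+p$. For such a pair, $F_P(\om,-p)=\Phi(\om,t\om)$ and $t':=\om\cdot p/|\om|^2=t+O(1)$. If $\Phi(\om,t\om)>s$, the pair contributes
\[
\int_0^T\chi(u-t')\,du=\one_{(0,T]}(t)+O\big((1+|t|)^{-2}+(1+|t-T|)^{-2}\big)
\]
to the integral in (iii). Each unit interval contains $O(1)$ zeros, so (iii) follows.
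\end{proof}

Let $\om$ be irrational. By Lemma \ref{lip}, $G_s(\om,\cdot)$ is Riemann integrable and $Y_0$ is continuous on $[0,\infty)$. Weyl's equidistribution theorem and Lemma \ref{G} therefore give, for all $s\geq0$,
\begin{equation}\label{mu}
\lim_{n\to\infty}\frac{\#\{k\leq n:s_k>s\}}n=\frac{|\om|}{|\Gamma|}Y_0(s)=\mu_\ell((s,\infty)).
\end{equation}
We define the \emph{discrepancy} by
\[
E(T,s)=\int_0^T\big(G_s(\om,t\om)-\widehat G_s(\om,0)\big)\,dt .
\]
Then, uniformly in $s\geq0$,
\begin{equation}\label{EE}
\#\{k\leq n:s_k>s\}-n\,\mu_\ell((s,\infty))=E(t_n,s)+O(1).
\end{equation}

\begin{lemma}\label{WE}
If $\om$ is irrational, then $nW_n(\alpha,\ell)=|\alpha|\int_0^\infty|E(t_n,s)|\,ds+O(\log n)$.
\end{lemma}

\begin{proof}
By \eqref{shift}, replacing $\delta_k(\alpha)$ by $\alpha s_k$ changes $nW_n$ by $O(\log n)$. The functions $s\mapsto f(s\alpha)$ in the definition of $W_n$ are exactly the $|\alpha|$-Lipschitz functions $h$ on $\R$. For these, $\sum_{k\leq n}h(s_k)-n\int h\,d\mu_\ell$ is the integral over $(0,2/|\Gamma|)$ of $h'$ times the left side of \eqref{EE}. It remains to take the supremum over $h$.
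\end{proof}

\subsection{Small divisors}

For $\e,c>0$, let $\Omega_{\e,c}$ be the set of $\om\in\Cc$ such that
\begin{equation}\label{dioph}
|\ka\cdot\om|\geq c|\ka|^{-d-\e}\qquad\text{for all }\ka\in\Z^r\setminus\{0\}.
\end{equation}
For each $\e$, the union of these sets over $c$ has full measure. If $\om\in\Omega_{\e,c}$, the numbers $\ka\cdot\om$ with $|\ka|\leq L$ are $c(2L)^{-d-\e}$-separated. Comparison with a harmonic sum gives
\begin{equation}\label{divisors}
\sum_{0<|\ka|\leq L}\frac1{|\ka\cdot\om|}\lesssim L^{d+2\e}.
\end{equation}

\section{Upper bound on the discrepancy}\label{upper}

We will decompose $G_s$ into pieces which are trigonometric polynomials of degree $K$ in $y$ and are constant in $\om$ on cubes of size $1/K$. The main task is to estimate one such piece.

Fix a closed cube $Q_0\subset\Cc$, a small $\e>0$ and $c>0$, and put $\Omega=Q_0\cap\Omega_{\e,c}$. Implied constants may depend on these data, while $C_d$ denotes constants depending only on $d$. For dyadic $K$, let $\Qc_K$ be the partition of $Q_0$ into $K^r$ equal cubes. If $Q\in\Qc_K$, if $Q'$ is a cube of side $O(1/K)$ and if $|\ka|\asymp L$, then for all $H>0$
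\begin{equation}\label{slab}
\big|\{\om\in Q':|\ka\cdot\om|\leq1/H\}\big|\lesssim\frac{K|Q|}{LH}.
\end{equation}

\subsection{Almost orthogonality on small cubes}

Given a trigonometric polynomial $v(y)=\sum_\ka v_\ka e(\ka\cdot y)$ and $\sigma\in C_c^\infty(\R)$, we write $\|v\|^2=\sum_\ka|v_\ka|^2$ and
\[
v_{\sigma,H}(\om,t)=\sum_\ka v_\ka\,\sigma(H\ka\cdot\om)\,e(t\ka\cdot\om).
\]

\begin{lemma}\label{square}
Fix $\sigma$. Let $T\geq2$, $T^{1/d}\leq L\leq K\leq T$, $Q\in\Qc_K$ and $0<H\leq T^{1-\e}$. If the frequencies of $v$ satisfy $L/2<|\ka|\leq L$, then
\[
\int_{Q\cap\Omega}\int_T^{2T}|v_{\sigma,H}|^2\,dt\,d\om\lesssim T^{2\theta+C_d\e}\,\frac{K|Q|}H\,\|v\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\varrho=T^{-1-1/d}$ and $R=T^{1/d+\e}$. By mollification, choose $\phi$ with values in $[0,1]$, equal to $1$ on $Q\cap\Omega$, supported within distance $\varrho$ of this set, and with derivatives of order $j$ of size $O(\varrho^{-j})$. Choose $w\in C_c^\infty((\frac12,3),[0,1])$ equal to $1$ on $[1,2]$. The left side is at most $\sum_{\ka,\ka'}v_\ka\overline{v_{\ka'}}\,\mathcal J(\ka,\ka')$, where
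\[
\mathcal J(\ka,\ka')=\iint\phi(\om)\,w(t/T)\,\sigma(H\ka\cdot\om)\,\overline{\sigma(H\ka'\cdot\om)}\,e(t(\ka-\ka')\cdot\om)\,dt\,d\om .
\]
Since $|\mathcal J|$ is symmetric, Schur's test reduces the lemma to a bound on $\sum_{\ka'}|\mathcal J(\ka,\ka')|$ for fixed $\ka$. Terms which are $O(T^{-q})$ for every $q$ can be ignored, because there are $O(T^r)$ frequencies and $K|Q|/H\gtrsim T^{-r-1}$.

\stepp Suppose that $\Delta=\operatorname{dist}(\ka',\R\ka)>R$. Take a unit vector $\xi\perp\ka$ with $\xi\cdot\ka'=\Delta$. In the direction $\xi$, the phase has constant derivative of modulus $t\Delta\geq T\Delta/2$, and $\sigma(H\ka\cdot\om)$ is constant. Each derivative of the other factors costs $O(\varrho^{-1}+H\Delta)=O(T^{1-\e}\Delta)$. Repeated integration by parts in $\om$ gives $\mathcal J=O(T^{-q})$ for every $q$.

\stepp For the other $\ka'$, the integral in $t$ equals $T\widehat w(T(\ka'-\ka)\cdot\om)$. It is $O(T^{-q})$ unless $|(\ka-\ka')\cdot\om|\leq T^{\e-1}$. Fix $\om\in\operatorname{supp}\phi$. We count the $\ka'$ such that
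\[
|\ka'|\leq L,\qquad\operatorname{dist}(\ka',\R\ka)\leq R,\qquad|(\ka-\ka')\cdot\om|\leq T^{\e-1}.
\]
Let $m\neq0$ be the difference of two of them, and take $\om'\in\Omega$ with $|\om-\om'|\leq\varrho$. If $|m|\leq T^{1/d}$, then $|m\cdot\om'|\leq3T^{\e-1}$, and \eqref{dioph} gives $|m|\gtrsim T^{1/d-2\e}$. So in all cases these points are separated by a constant times $T^{1/d-2\e}$. They lie in a cylinder of length $2L$ and radius $R$, hence their number is $O(LT^{-1/d+(3d+2)\e})$.

\stepp The factor $\sigma(H\ka\cdot\om)$ restricts $\om$ to a slab, and $\varrho\leq1/K$. By \eqref{slab},
\[
\sum_{\ka'}|\mathcal J(\ka,\ka')|\lesssim T\cdot LT^{-1/d+(3d+2)\e}\cdot\frac{K|Q|}{LH}.
\]
This is the required bound, since $1-1/d=2\theta$.
\end{proof}

\subsection{A maximal inequality}

\begin{lemma}\label{maximal}
Let $T\geq2$, $K\leq T$ and $Q\in\Qc_K$. If the frequencies of $v$ satisfy $0<|\ka|\leq K$, then
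\[
\int_{Q\cap\Omega}\ \sup_{T\leq t\leq2T}\Big|\int_T^tv(u\om)\,du\Big|^2d\om\lesssim T^{2\theta+C_d\e}K|Q|\,\|v\|^2 .
\]
\end{lemma}

\begin{proof}
At the cost of a factor $O(\log T)$, we may assume that $L/2<|\ka|\leq L$ for some dyadic $L\leq K$.

\stepp Suppose that $L\leq T^{1/d}$. By the Cauchy--Schwarz inequality and \eqref{divisors}, the integrand is at most
\[
\Big(\sum_\ka\frac{|v_\ka|}{|\ka\cdot\om|}\Big)^2\lesssim L^{d+2\e}\sum_\ka\frac{|v_\ka|^2}{|\ka\cdot\om|}.
\]
On $\Omega$ we have $L^{-d-\e}\lesssim|\ka\cdot\om|\lesssim L$. A dyadic use of \eqref{slab} gives
\[
\int_{Q\cap\Omega}\frac{d\om}{|\ka\cdot\om|}\lesssim\frac{K|Q|}L\log(2L).
\]
We conclude because $L^{d-1}\leq T^{2\theta}$.

\stepp Suppose that $L>T^{1/d}$. Choose $\sigma_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and set
\[
\sigma_1(\xi)=\sigma_0(\xi)-\sigma_0(2\xi),\qquad\sigma_2(\xi)=\frac{\sigma_1(\xi)}{2\pi i\xi},\qquad H_0=T^{1-\e}.
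\]
Since $|\ka\cdot\om|\lesssim T$, we have $v(t\om)=v_{\sigma_0,H_0}+\sum_Hv_{\sigma_1,H}$, where $H=2^{-j}H_0$ and $1\leq j\leq O(\log T)$. The first term contributes at most $T\int_T^{2T}|v_{\sigma_0,H_0}|^2dt$ to the squared supremum. For the others, $U=Hv_{\sigma_2,H}$ is a primitive of $v_{\sigma_1,H}$ in $t$, and
\[
\sup_{[T,2T]}|U|^2\leq\frac1T\int_T^{2T}|U|^2+2\int_T^{2T}|U||U'|\leq2H\int_T^{2T}\big(|v_{\sigma_2,H}|^2+|v_{\sigma_1,H}|^2\big)\,dt .
\]
It remains to apply Lemma \ref{square} to each term and to note that $T/H_0=T^\e$.
\end{proof}

\begin{proposition}\label{up}
For almost every $\om\in\Cc$ and every $\e>0$,
\[
\int_0^\infty\sup_{T\geq1}\frac{|E(T,s)|}{T^{\theta+\e}}\,ds<\infty .
\]
\end{proposition}

\begin{proof}
\stepp Let $\varphi$ be a Schwartz function on $\R^r$ of integral $1$, with $\widehat\varphi$ supported in the unit ball. For $\om$ in a cube $Q\in\Qc_K$ of center $\om_Q$, set
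\[
G^K_s(\om,y)=\int_{\R^r} G_s(\om_Q,y-z/K)\,\varphi(z)\,dz .
\]
By Lemma \ref{G}(i), these functions are uniformly bounded and $\int|G_s-G_s^K|\,ds\lesssim1/K$ at every $(\om,y)$. Put $v_s^1=G_s^1$ and $v^K_s=G^K_s-G_s^{K/2}$ for $K\geq2$. For $\om\in Q\in\Qc_K$, the function $v_s^K(\om,\cdot)$ is a trigonometric polynomial with frequencies $|\ka|\leq K$ which does not depend on $\om$. Being bounded, it satisfies
\begin{equation}\label{vK}
\int_0^\infty\|v^K_s(\om,\cdot)\|^2\,ds\lesssim1/K .
\end{equation}

\stepp Let $T\geq2$ be dyadic. Replacing $G_s$ by $G_s^T=\sum_{K\leq T}v_s^K$ in the definition of $E$ changes $\int\sup_{T\leq t\leq2T}|E(t,s)-E(T,s)|\,ds$ by $O(1)$. Apply Lemma \ref{maximal} to $v_s^K$ minus its mean, integrate in $s$ and sum over $Q\in\Qc_K$. By \eqref{vK}, the result is $O(T^{2\theta+C_d\e})$ for each $K$. Since $(\om,s)$ ranges over a bounded set, the Cauchy--Schwarz inequality and summation over $K$ give
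\[
\int_\Omega\int_0^\infty\sup_{T\leq t\leq2T}|E(t,s)-E(T,s)|\,ds\,d\om\lesssim T^{\theta+C_d\e}.
\]
Multiply by $T^{-\theta-(C_d+1)\e}$ and sum over dyadic $T$. As $E$ is bounded for $T\leq2$, this proves the claim with $(C_d+1)\e$ in place of $\e$, for almost every $\om\in\Omega$. We conclude by using countably many $Q_0$, $c$ and $\e$.
\end{proof}

\section{Lower bound on the discrepancy}\label{lower}

In this section $d\geq2$. We work with values of $s$ near the top of the support of $\mu_\ell$, where the level sets of the $F_P$ will turn out to be convex. For each $T$ we select one frequency $\ka_0$. We show that its multiples cannot cancel each other, and that the other frequencies cannot cancel them.

\subsection{The top of the support}

Let $s_\ell=\max_{P\in\Pc}s_P$.

\begin{lemma}\label{morse}
For almost every $\om\in\Cc$, every $x\in\om^\perp$ with $F_P(\om,x)=s_\ell$ is a nondegenerate critical point of the restriction of $F_P(\om,\cdot)$ to $\om^\perp$.
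\end{lemma}

\begin{proof}
The smooth hypersurface $Z=\Psi^{-1}(0)$ does not depend on $\om$. Each $Z\cap P$ is a graph over $O_P$, on which $F_P=2\pi/D_\om$ with $D_\om=\om\cdot\nabla\Psi$. We must show that the global minima of $D_\om$ on $Z$ are nondegenerate.

\stepp The function $M(\om)=\min_ZD_\om$ is concave on $\Cc$. By Alexandrov's theorem \cite[\S6.4]{EG}, it has a second order Taylor expansion at almost every point. At such a point $\om$, there are $p\in\R^r$ and $C>0$ such that, for all $y\in Z$ and all small $h$,
\[
D_\om(y)+h\cdot\nabla\Psi(y)\geq M(\om+h)\geq M(\om)+p\cdot h-C|h|^2 .
\]
At a minimum point $y_0$ this forces $\nabla\Psi(y_0)=p$. For $y\in Z$ near $y_0$, the choice $h=(p-\nabla\Psi(y))/(2C)$ gives
\begin{equation}\label{growth}
D_\om(y)-D_\om(y_0)\geq\frac1{4C}|\nabla\Psi(y)-\nabla\Psi(y_0)|^2 .
\end{equation}

\stepp If $y_0$ is degenerate, there is a smooth curve $y(u)$ in $Z$ with $y(0)=y_0$, $y'(0)=\xi\neq0$ and $(D_\om\circ y)''(0)=0$. By \eqref{growth}, $\nabla^2\Psi(y_0)\xi=0$. Differentiating $\Psi(y(u))=0$ twice then gives $\nabla\Psi(y_0)\cdot y''(0)=0$. Since $\nabla D_\om(y_0)$ is parallel to $\nabla\Psi(y_0)$, we obtain
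\[
0=(D_\om\circ y)''(0)=\nabla^2D_\om(y_0)(\xi,\xi).
\]
But $D_\om(y)=\pi\sum_j\ell_j\sin^{-2}(\pi m_j\cdot y)$ has a positive definite Hessian, because $(\sin^{-2})''>0$ and the $m_j$ span $\R^r$. This is a contradiction.
\end{proof}

Let $\om_0$ be as in the lemma. The maxima are then finitely many, and the Hessian is negative definite near each of them. Choose $s_*>0$ slightly below the maximal value. There is a ball $U\ni\om_0$ such that, for $\om\in\overline U$ and $s$ near $s_*$, the sets $\{x\in\om^\perp:F_P(\om,x)\geq s\}$, $P\in\Pc$, have in total a fixed number of components $B_1,\dots,B_I$. These are convex bodies depending smoothly on $(\om,s)$. Their boundaries are smooth with positive Gauss curvature, and $\nabla_xF_P$ does not vanish there. Countably many such balls cover almost all of $\Cc$, so we fix $U$ and $s_*$ from now on.

For $1\leq i\leq2I$, let $h_i(s,\ka)$ be the support functions $\max_x\ka\cdot x$ of the bodies $B_1,\dots,B_I,-B_1,\dots,-B_I$. They depend on $\ka\in\R^r$ only through its projection $\ka^\flat$ on $\om^\perp$. They are homogeneous of degree one, and smooth in $(\om,s,\ka)$ where $\ka^\flat\neq0$. Moreover $-\partial_sh_i=|\ka^\flat|/|\nabla_xF_P|$, with the gradient taken at the corresponding support point. Thus
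\begin{equation}\label{nu}
-\partial_sh_i(s,\ka)\asymp|\ka^\flat|,\qquad\text{and we set}\quad\nu_i(\om,\ka)=-\partial_sh_i(s_*,\ka).
\end{equation}

Let $B\subset\R^d$ be a convex body whose boundary is smooth with positive curvature. Let $h_B$ be its support function and $\mathcal K(\xi)$ the curvature at the point with outer normal $\xi$. The formula of Herz \cite{Herz} (see also \cite[\S7.7]{Hor}) reads
\[
\widehat{\one_B}(\xi)=\frac{|\xi|^{-\beta}}{2\pi}\sum_\pm\mathcal K(\pm\xi)^{-1/2}\,e\big(\mp(h_B(\pm\xi)-\beta/4)\big)+O(|\xi|^{-\beta-1}).
\]
It results from stationary phase, so the remainder is uniform on compact smooth families of bodies. Hence, for $s$ near $s_*$,
\begin{equation}\label{herz}
Y_\ka(s)=|\ka^\flat|^{-\beta}\sum_{i=1}^{2I}b_i(s,\ka)\,e\big(\pm(h_i(s,\ka)-\beta/4)\big)+O(|\ka^\flat|^{-\beta-1}).
\end{equation}
Here the sign depends only on $i$, and $b_i\asymp1$ is positive, smooth and homogeneous of degree zero in $\ka^\flat$.

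\subsection{Resonant frequencies}

Let $0<\gamma\leq1/(8d)$, let $\eta=\gamma/6$, and let $A\geq1$ be an integer. For $\ka_0\in\Z^r$ with $|\ka_0|=K$, we denote by $\Rc(\ka_0)$ the set of $\ka\in\Z^r\setminus\R\ka_0$ such that $|\ka\cdot\om|\leq1$ and
\begin{equation}\label{res}
|\nu_i(\om,\ka)-a\,\nu_j(\om,\ka_0)|\leq K^{1-2\gamma}
\end{equation}
for some $i,j$ and some $a\in\{1,\dots,A\}$. If $K$ is large and $|\ka_0\cdot\om|\leq1$, then \eqref{nu} shows that $|\ka|\asymp K$ on $\Rc(\ka_0)$.

\begin{lemma}\label{resonance}
For almost every $\om\in U$, uniformly over $\ka_0$ with $|\ka_0\cdot\om|\leq K^{-d+\eta}$,
\[
\sum_{\ka\in\Rc(\ka_0)}\frac1{|\ka\cdot\om|}=o(K^d)\qquad\text{as }K=|\ka_0|\to\infty .
\]
\end{lemma}

\begin{proof}
We may assume that $\om$ satisfies \eqref{dioph} for some $\e<\eta/d$. We will use that $\nu_i$ is Lipschitz in $\ka$ and that, by polar coordinates in $\om^\perp$,
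\begin{equation}\label{shell}
\big|\{\xi\in\R^r:|\xi\cdot\om|\leq u,\ |\nu_i(\om,\xi)-R|\leq u'\}\big|\lesssim K^{d-1}uu'\qquad(R\asymp K,\ u'\lesssim K).
\end{equation}
The first two steps show that, for large $K$, no $\ka\in\Rc(\ka_0)$ satisfies $|\ka\cdot\om|\leq K^{-d+\eta}$.

\stepp For such a $\ka$, the sine of its angle with $\ka_0$ is at least $K^{-4\eta}$ when $K$ is large. Indeed, by Dirichlet's theorem there are integers $p$ and $1\leq q\leq K^{2\eta}$ with $|q\,\ka\cdot\ka_0/K^2-p|\leq K^{-2\eta}$. If the sine were smaller, the nonzero vector $m=q\ka-p\ka_0$ would satisfy $|m|\lesssim K^{1-2\eta}$ and $|m\cdot\om|\lesssim K^{-d+3\eta}$. Since $d\geq2$, \eqref{dioph} gives $|m\cdot\om|\gtrsim K^{-d+4\eta-\e}$, a contradiction.

\stepp For large dyadic $X$, let $\mathcal E_X$ be the set of $\om\in U$ admitting such a pair $(\ka_0,\ka)$, with $X\leq K<2X$ and sine at least $K^{-4\eta}$. Cover $U$ by $O(\varrho^{-r})$ cubes $Q$ of side $\varrho=X^{-2\gamma}$, and pick $\om_Q\in Q\cap U$. A pair arising from some $\om\in Q\cap U$ satisfies
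\[
|\ka_0\cdot\om_Q|+|\ka\cdot\om_Q|+|\nu_i(\om_Q,\ka)-a\,\nu_j(\om_Q,\ka_0)|\lesssim X\varrho .
\]
There are $O(X^r\varrho)$ choices of $\ka_0$ and then, by \eqref{shell}, $O(X^r\varrho^2)$ choices of $\ka$. Each pair confines $\om$ to two slabs of width $O(X^{-r+\eta})$. By the angle condition, their intersection with $Q$ has measure $O(\varrho^{r-2}X^{-2r+6\eta})$. Therefore
\[
|\mathcal E_X|\lesssim\varrho^{-r}\cdot X^r\varrho\cdot X^r\varrho^2\cdot\varrho^{r-2}X^{-2r+6\eta}=X^{-\gamma}.
\]
By the Borel--Cantelli lemma, almost every $\om$ belongs to finitely many $\mathcal E_X$.

\stepp It remains to consider, for dyadic $H\leq K^{d-\eta}$, the $\ka\in\Rc(\ka_0)$ with $1/(2H)<|\ka\cdot\om|\leq1/H$. By \eqref{dioph} they are $\Delta$-separated, with $\Delta\asymp H^{1/(d+\e)}\leq K^{1-\eta/d}$. Applying \eqref{shell} to the union of the balls of radius $\Delta/2$ around them, we see that their number is $O(K^{d-1}(K^{1-2\gamma}+\Delta)\Delta^{-d})$. Since $H\Delta^{-d}\lesssim K^\e$, their contribution to the sum is $O(K^{d+\e}(K^{-2\gamma}+K^{-\eta/d}))$. There are $O(\log K)$ values of $H$, and the lemma follows.
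\end{proof}

\subsection{The multiples of one frequency}

Since $\beta\geq3/2$, the series
\[
\Lambda(u)=\sum_{a\geq1}a^{-\beta}\cos(2\pi au-\pi\beta/2)
\]
defines a continuous periodic function.

\begin{lemma}\label{comb}
For each $C_0\geq1$ there is $c_0>0$ such that, for all $b_i,\nu_i\in[C_0^{-1},C_0]$ and $\phi_i\in\R$,
\[
\int_0^{2C_0}\Big(\sum_{i=1}^{2I}b_i\,\Lambda(\phi_i-\nu_iu)\Big)^2du\geq c_0 .
\]
\end{lemma}

\begin{proof}
By periodicity and compactness, it suffices to show that the sum never vanishes identically. By Hurwitz's formula \cite[Th.~12.6]{Apo}, $\Lambda(u)=c\,\zeta(1-\beta,u)$ for $0<u\leq1$, where $c>0$ and $\zeta$ is the Hurwitz zeta function. Since $\zeta(1-\beta,u)=u^{\beta-1}+\zeta(1-\beta,u+1)$, the function $\Lambda$ is analytic off $\Z$, and $\Lambda(u)-c\,u_+^{\beta-1}$ is analytic near $0$. Choose $u_0\in(0,2C_0)$ with $\phi_1-\nu_1u_0\in\Z$. Near $u_0$, the sum is an analytic function plus a positive multiple of $(u_0-u)_+^{\beta-1}$. So it is not identically zero.
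\end{proof}

\begin{proposition}\label{low}
Let $d\geq2$. For almost every $\om\in\Cc$ and every $\e>0$, we have $\int_0^\infty|E(T,s)|\,ds\geq T^{\theta-\e}$ for all large $T$.
\end{proposition}

\begin{proof}
Take $\om\in U$ satisfying \eqref{dioph} with exponent $d+1/16$, and satisfying Lemma \ref{resonance} for all $A$ and all rational $\gamma$. We fix $\gamma$, and we will choose $A$ independently of $T$.

\stepp \emph{The test function.} By Minkowski's theorem there is a primitive $\ka_0\in\Z^r$ such that
\begin{equation}\label{k0}
|\ka_0\cdot\om|\leq\frac1{A^2T},\qquad K:=|\ka_0|\lesssim_AT^{1/d}.
\end{equation}
As $T\to\infty$ we have $K\to\infty$, and $\ka_0$ satisfies the hypothesis of Lemma \ref{resonance}. Set
\[
S(s)=\sum_{i=1}^{2I}b_i(s,\ka_0)\,\Lambda(h_i(s,\ka_0)),
\]
and define $S_A$ in the same way, keeping only the terms $a\leq A$ in $\Lambda$. Then $S$ and $S_A$ are $O(1)$ and $S-S_A=O(A^{-1/2})$, with constants independent of $A$. Let $w\in C_c^\infty((-1,1),[0,1])$ be equal to $1$ on $[-\frac12,\frac12]$, and put
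\[
\rho=K^{-4\gamma},\qquad w_\rho(s)=w\big((s-s_*)/\rho\big),\qquad g=w_\rho S_A .
\]

For $s_1$ near $s_*$ and bounded $u$, \eqref{nu} gives $h_i(s_1+u/K,\ka_0)=\phi_i-\nu_iu+O(1/K)$ with $\nu_i\asymp1$, while $b_i$ varies by $O(1/K)$. We cut $[s_*-\rho/2,s_*+\rho/2]$ into intervals of length $2C_0/K$ and apply Lemma \ref{comb} on each of them. Since $\Lambda$ is uniformly continuous and $\rho K\to\infty$, we obtain for large $K$
\begin{equation}\label{S2}
\int w_\rho S^2\,ds\geq c_1\rho,
\end{equation}
where $c_1>0$ does not depend on $A$.

\stepp \emph{Fourier expansion.} The function $\int g(s)G_s(\om,y)\,ds$ is obtained from the series defining $G_s$ by replacing $\one_{\{F_P>s\}}$ with $f(F_P)$, where $f(s)=\int_0^sg$. As $f$ vanishes near $0$, this function is smooth in $y$, and its derivatives of order $j$ are $O(K^j)$. By Lemma \ref{G}(ii),
\begin{equation}\label{exp}
\frac1{|\om|}\int g(s)E(T,s)\,ds=\sum_{\ka\neq0}c_\ka\int gY_\ka\,ds,\qquad c_\ka=\widehat\chi(\ka\cdot\om)\int_0^Te(t\ka\cdot\om)\,dt .
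\end{equation}
We have $|c_\ka|\leq1/|\ka\cdot\om|$, and $c_\ka=0$ unless $|\ka\cdot\om|\leq1$. For the remaining $\ka$, we have $|\ka^\flat|\asymp|\ka|$. By the derivative bounds and \eqref{dioph}, the terms with $|\ka|>K^{1+\gamma}$ have absolute sum $O(1)$. This is $o(\rho K^{d-\beta})$, since $d-\beta\geq1/2$ and $4\gamma\leq1/4$.

\stepp \emph{Multiples of $\ka_0$.} By \eqref{k0}, $|c_{a\ka_0}-T|\lesssim T\min(1,|a|/A^2)$. Using \eqref{herz} and $Y_{-\ka}=\overline{Y_\ka}$, we get
\[
\sum_{a\neq0}c_{a\ka_0}Y_{a\ka_0}(s)=2T|\ka_0^\flat|^{-\beta}\big(S(s)+O(A^{-1/2})+O(1/K)\big),
\]
with constants independent of $A$. In view of \eqref{S2}, we can now fix $A$ so large that these terms contribute at least $c_1\rho TK^{-\beta}$ to \eqref{exp} for all large $T$. Since $\ka_0$ is primitive, this accounts for all frequencies in $\R\ka_0$.

\stepp \emph{Resonant frequencies.} For $\ka\in\Rc(\ka_0)$, \eqref{herz} gives $\int gY_\ka=O(\rho K^{-\beta})$. By Lemma \ref{resonance}, these terms contribute $o(\rho K^{d-\beta})$.

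\stepp \emph{Other frequencies.} Let $\ka\notin\R\ka_0\cup\Rc(\ka_0)$, with $|\ka|\leq K^{1+\gamma}$ and $|\ka\cdot\om|\leq1$. Up to $O(\rho|\ka|^{-\beta-1})$, the integral $\int gY_\ka$ is a linear combination, with coefficients $O(|\ka|^{-\beta})$, of a bounded number of integrals
\[
\int w_\rho(s)\,b_i(s,\ka)\,b_j(s,\ka_0)\,e(\varphi(s))\,ds,\qquad\varphi=\pm h_i(\cdot,\ka)\pm a\,h_j(\cdot,\ka_0),\quad1\leq a\leq A .
\]
Since \eqref{res} fails and the $\nu_i$ are positive, $|\varphi'(s_*)|>K^{1-2\gamma}$. Moreover $|\varphi''|\lesssim K^{1+\gamma}$, so $|\varphi'|\geq K^{1-2\gamma}/2$ on the support of $w_\rho$ for large $K$. One integration by parts bounds each integral by $O(K^{-1+2\gamma})=O(\rho K^{-1+6\gamma})$. Hence $\int gY_\ka=O(\rho|\ka|^{-\beta-1/4})$. By a dyadic use of \eqref{divisors} with $\e=1/16$, these terms contribute
\[
O\big(\rho K^{(1+\gamma)(d-\beta-1/8)}\big)=o(\rho K^{d-\beta}),
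\]
where we used $\gamma\leq1/(8d)$.

\stepp Since $K^d\lesssim T$, the multiples of $\ka_0$ dominate in \eqref{exp}. As $g$ is bounded,
\[
\int_0^\infty|E(T,s)|\,ds\gtrsim TK^{-\beta-4\gamma}\gtrsim T^{1-(\beta+4\gamma)/d}=T^{\theta-4\gamma/d}
\]
for all large $T$. The proposition follows because $\gamma$ is arbitrarily small.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{The limit measure}

\begin{proof}[Proof of Proposition \ref{structure}]
Let $V$ be the smallest rational subspace containing $\ell$, so that $\om$ is irrational. By \eqref{mu}, the restriction of $\mu_\ell$ to $(0,\infty)$ is $|\om|/|\Gamma|$ times the sum of the images of the Lebesgue measures of the $O_P$ under the $F_P$. By Lemma \ref{lip}(ii), it is absolutely continuous and the support of $\mu_\ell$ is $[0,s_\ell]$.

There is one $t_k$ with $s_k>0$ in each component of $(0,\infty)\setminus\mathcal T$. So \eqref{mu} at $s=0$ shows that $|\Gamma|\mu_\ell((0,\infty))$ is the density of $\mathcal T$. The set $\bigcap_{j\in J}\ell_j^{-1}\Z$ has density $g_J$, and inclusion--exclusion gives the formula in (i). The density of $\mathcal T$ equals $|\Gamma|$ when all $g_{\{i,j\}}$ with $i\neq j$ vanish, and it is at most $|\Gamma|-g_{\{i,j\}}$ for each such pair. This completes (i).

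Finally, $s_\ell=2/|\Gamma|$ if and only if some $y$ satisfies $m_j\cdot y\in\frac12+\Z$ for all $j$, since $\Psi(y)=0$ then holds automatically. This means that $(\frac12,\dots,\frac12)$ belongs to the image of $V$ in $\T^N$. That image is a closed subgroup with annihilator $\{p\in\Z^N:p\cdot\ell=0\}$, which gives (ii).
\end{proof}

\subsection{Rates of convergence}

\begin{proof}[Proof of Theorem \ref{main}]
We have $t_n\asymp n$ and $\theta-1=-r/(2(r-1))$. The upper bound follows from Lemma \ref{WE} and Proposition \ref{up}. For $r\geq3$ we have $\theta>0$, and the lower bound follows from Lemma \ref{WE} and Proposition \ref{low}.

For $r=2$ we need $W_n\gtrsim1/n$. Let $\om$ be irrational and $m=\mu_\ell((0,\infty))>0$. By absolute continuity there is $c>0$ such that every subset of $(0,\infty)$ of Lebesgue measure at most $2c$ has $\mu_\ell$-measure at most $m/2$. The function $f(z)=\min_{k\leq n}|z-\delta_k(\alpha)|$ is $1$-Lipschitz and vanishes at the first $n$ shifts. It satisfies $f(s\alpha)\geq c|\alpha|/n$ outside a set of $s$ of measure at most $2c$. Hence $W_n\geq cm|\alpha|/(2n)$.
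\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Call $(\om,s)$ good if, for all $\e>0$ and $C>0$, the left side of \eqref{EE} is $O(n^{\theta+\e})$ and
\[
\sum_{k\geq1}k^{-\e}\,\one_{\{|s_k-s|\leq C/k\}}<\infty .
\]
The integral of this series in $s$ is finite. Together with Proposition \ref{up}, this shows that almost every pair is good. Replacing $\om$ by $a\om$, with $a>0$, replaces $s_k$ by $s_k/a$. So the set of good pairs is invariant under $(\om,s)\mapsto(a\om,s/a)$. Its sections at fixed $s>0$ are thus dilates of each other, and by Fubini's theorem they all have full measure in $\Cc$.

By \eqref{shift}, the quotients in the statement equal $s_k+O(1/k)$. For a good pair, replacing them by $s_k$ changes the count by $O(n^\e)$. We conclude since $\theta=\frac{r-2}{2(r-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
For any $\om\in\Cc$, set
\[
u_n(\om)=\int_0^\infty\Big|\frac{\#\{k\leq n:s_k>s\}}n-\frac{|\om|}{|\Gamma|}Y_0(s)\Big|\,ds .
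\]
Each $t_k$ is continuous in $\om$ by the min-max principle. The continuity of $\Phi$ and Lemma \ref{G} then show that $u_n$ is continuous. If $\om\in\Q^r$, the sequence $(s_k)$ takes finitely many values, so the first term in the integrand stays in a fixed finite dimensional space of step functions. The second term is continuous and not constant, by Lemma \ref{lip}(ii). Hence $\inf_nu_n(\om)>0$.

It follows that the open set $\bigcup_{n\geq n_0}\{u_n>\sqrt{\e_n}+n^{-1/2}\}$ is dense for every $n_0$. By Baire's theorem, the irrational $\om$ lying in all these sets form a dense $G_\delta$. For such $\om$, \eqref{EE} and Lemma \ref{WE} give $W_n=|\alpha|u_n+O(n^{-1}\log n)$, which exceeds $\e_n$ infinitely often.
\end{proof}

\end{document}
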